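\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tM}{\widetilde{\cM}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dd}{\mathrm d}
\newcommand{\set}[2]{\left\{ #1 \mathrel{}\middle|\mathrel{} #2 \right\}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tub}{tub}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

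\title[Maps from hypersurfaces via discriminants]{The moduli space of maps from hypersurfaces\\via complements of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aumonier's theorem that the moduli space of smooth hypersurfaces in a jet ample linear system, labelled by continuous maps to a highly connected space, has the homology of a section space in a range of degrees. By obstruction theory, every compact family of labels comes from the complement of a semi-algebraic set of high codimension. This reduces the theorem to an h-principle for discriminants, which we prove by a vanishing argument in a half-space. No functor calculus is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth projective complex variety $X$ of complex dimension $n$, a very ample line bundle $\cL$, and a fibration $Y \to X$. Let $\cM(\cL) \subset H^0(X,\cL)$ consist of the sections $s$ which are transverse to the zero section, and write $V(s) \subset X$ for the zero locus of $s$. Aumonier \cite{Aum26} introduced the space
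\[
    \cM(\cL;Y) = \set{(s,g)}{s \in \cM(\cL),\ g \text{ a continuous section of } Y \text{ over } V(s)}
\]
of smooth hypersurfaces labelled in $Y$, and compared it with the space $\Gamma(\Lambda)$ of continuous sections of the fibrewise join
\[
    \Lambda = S(\cL) *_X \big(S(\Omega^1_X \otimes \cL) \times_X Y\big) \lra X,
\]
where $S(-)$ is the unit sphere bundle. The aim of this note is to give an elementary proof of that comparison, in the following form.

\begin{maintheorem}\label{thm:A}
Suppose that $\cL$ is $d$-jet ample and that the fibres of $Y \to X$ are $(2n-2)$-connected. Then there is a ring homomorphism
\[
    H^*(\Gamma(\Lambda);\bZ) \lra H^*(\cM(\cL;Y);\bZ)
\]
which is bijective in degrees $* \leq \frac{d-3}{2}$.
\end{maintheorem}

The main theorem of \cite{Aum26} is this statement for degrees $* < \frac{d-3}{2}$ and for fibrations which admit a section. Its refinement \cite[Theorem~2.4]{Aum26}, concerning a specific scanning map, is recovered in Theorem~\ref{thm:scanning}.

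\bigskip

Spaces of non-singular sections are usually studied through their complement in a vector space, the discriminant. The space $\cM(\cL;Y)$ has no evident complement, and this is the reason given in \cite{Aum26} for turning to Goodwillie calculus. Our observation is that a complement can be found for one homology class at a time.

A class is carried by a compact polyhedron $P \subset \bR^m$, and its labels form a lift to $Y$ defined on part of $P \times X$. Because the fibres of $Y$ are $(2n-2)$-connected, this lift extends to all of $\bR^m \times X$ except for a polyhedron $\Theta$ of codimension at least $2n$. Any map $u \colon X \to \bR^m$ then labels $V(s)$, unless there is a point $x$ with
\[
    s(x) = 0 \quad \text{and} \quad (u(x),x) \in \Theta.
\]
This is a condition of codimension at least $2n+2$, just like the condition that $s$ be singular at $x$. We are thus back to an ordinary discriminant, now in a space of pairs $(s,u)$, and the original family is recovered by taking $u$ constant.

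The statement about discriminants that we need is the following. A vector space $W$ of sections of a vector bundle $E$ is called \emph{$k$-interpolating} if the evaluation $W \to E_{x_1} \oplus \dots \oplus E_{x_p}$ is onto for all distinct points $x_1,\dots,x_p$ with $p \leq k$.

\begin{maintheorem}\label{thm:B}
Let $X \subset \bR^a$ be any compact semi-algebraic set, let $E \subset X \times \bR^b$ be a semi-algebraic vector subbundle of rank $r$, and let $T \subset E$ be a closed semi-algebraic subset with $\dim T \leq r-2$. Let $k \geq 1$, and let $W$ be a finite-dimensional $k$-interpolating real vector space of continuous semi-algebraic sections of $E$. Then
\[
    H_i\big(\Gamma(E-T),\ W \cap \Gamma(E-T);\ \bZ\big) = 0 \quad \text{for } i < k.
\]
\end{maintheorem}

We prove this from scratch, so that our argument does not rest on any earlier h-principle. The proof enlarges $W$ by one half-line at a time. The strata of the resolved discriminant are then fibred in closed half-spaces, and these have no compactly supported cohomology.

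\subsection{Earlier work}
The comparison in Theorem~\ref{thm:A}, including the form of its target, is due to Aumonier. The proof in \cite{Aum26}, which is the only other one we know, computes the Goodwillie towers of both sides as functors of $Y$. It identifies the induced maps on layers using parameterised spectra and sheaf theory, and estimates their connectivity by the h-principles of \cite{Aum25} and of Aumonier and Das \cite{AD23}.

Theorem~\ref{thm:B} is a real semi-algebraic variant of \cite[Theorem~2.13]{Aum25}, and belongs to Vassiliev's theory of discriminants \cite[Chapter~III]{Vas94}. Simplicial resolutions and finite-dimensional approximations come from that theory. So does the idea of presenting a highly connected target as the complement of a polyhedron, see \cite[\S~III.6]{Vas94} and \cite{Vas18}. Truncated resolutions, and the use of the Stone--Weierstrass theorem for holomorphic maps, are due to Mostovoy \cite{Mos06,Mos12}. Our half-space argument replaces the usual comparison of two Vassiliev spectral sequences. It is close in spirit to the stability proofs by compactly supported cohomology of Arnold and Segal, see \cite{Seg79}. Finally, extending a map away from a dual skeleton is a classical device going back to Eilenberg \cite{Eil36}. What we add is its application to each cycle separately, which needs no finiteness or triviality hypothesis on $Y$.

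\subsection{Outline}
Section~\ref{sec:moduli} replaces the comparison map by an inclusion of spaces. Section~\ref{sec:discriminants} proves Theorem~\ref{thm:B}, and Section~\ref{sec:comparison} deduces Theorem~\ref{thm:A}. Section~\ref{sec:scanning} is not needed for either theorem. It identifies our inclusion with the scanning map.

\subsection*{Shortcomings}
We bypass the Goodwillie towers computed in \cite{Aum26} and do not recover them. We make no claim that the range in Theorem~\ref{thm:A} is optimal.

\section{The moduli space as a subspace of a section space}\label{sec:moduli}

\subsection{Recollections}
Fibrations are Serre fibrations, spaces of sections carry the compact-open topology, and (co)homology has integer coefficients. Given a map $K \to X$, a \emph{lift} $K \to Y$ means a map over $X$.

Let $J = J^1\cL$ be the bundle of first order jets of $\cL$. Choosing Hermitian metrics and a smooth splitting $J \cong \cL \oplus (\Omega^1_X \otimes \cL)$, we write its elements as $\xi = (v,w)$, and the jet of a holomorphic section as $j^1s = (s,\dd s)$. Thus $s \in \cM(\cL)$ if and only if $j^1s$ has no zero.

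By definition, $\cL$ is \emph{$d$-jet ample} if $H^0(X,\cL) \to \bigoplus_i \cL_{x_i}/\mathfrak m_{x_i}^{k_i}\cL_{x_i}$ is onto whenever the points $x_i$ are distinct and the positive integers $k_i$ add up to $d+1$. We use only the following consequence, in which $k = \lfloor \frac{d+1}{2} \rfloor$:
\begin{equation}\label{eqn:interpolation}
    \text{the space } j^1H^0(X,\cL) \text{ of sections of } J \text{ is $k$-interpolating.}
\end{equation}
Theorem~\ref{thm:A} is empty for $d = 0$, so we assume that $k \geq 1$.

By Ehresmann's theorem, the pairs $(X,V(s))$ form a locally trivial bundle of pairs over $\cM(\cL)$. The space $\cM(\cL;Y)$ is topologised using local trivialisations of the bundle of hypersurfaces. A map from a compact Hausdorff space $P$ to $\cM(\cL;Y)$ therefore consists of a map $p \mapsto s_p$ to $\cM(\cL)$ and a lift $\set{(p,x)}{s_p(x) = 0} \to Y$.

\subsection{The fibrewise cone}
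Let $C \to X$ be the fibrewise open cone on $Y$. Its points are written $c = ty$ with $t \geq 0$ and $y \in Y$, and the points $0y$ in each fibre are identified to a single point $0$. We call $|c| = t$ the \emph{length} of $c$. We give $C$ the coarsest topology for which the projection, the length, and the map $C - 0 \to Y$ are continuous. So a lift $K \to C$ is an expression $\lambda g$, where $\lambda \colon K \to [0,\infty)$ is continuous and $g \colon \{\lambda > 0\} \to Y$ is a lift.

\begin{lemma}\label{lem:cone}
Let $(K,K_0)$ be a CW pair with a map $K \to X$. Every lift $K_0 \to C$ extends to a lift $K \to C$, and any two extensions are homotopic through lifts relative to $K_0$.
\end{lemma}
\begin{proof}
It is enough to see that $C \to X$ is a fibration with contractible fibres. Scaling contracts the fibres. Given a map $\lambda g$ from a disc to $C$ and a homotopy of its projection to $X$, keep $\lambda$ fixed and lift the homotopy to $Y$ on the open set $\{\lambda > 0\}$, starting from $g$. This is possible because an open subset of a disc is triangulable.
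\end{proof}

\subsection{The comparison map and the main theorem}
We shall use the following models for the two sides of Theorem~\ref{thm:A}.

\begin{definition}
Let
\begin{align*}
    Z &= \set{(v,w,c) \in J \times_X C}{v \neq 0, \text{ or both } w \neq 0 \text{ and } c \neq 0}, \\
    \tM &= \set{(f,\gamma) \in \Gamma(Z)}{f = j^1s \text{ for some } s \in H^0(X,\cL)} \subset \Gamma(Z).
\end{align*}
\end{definition}

In other words, a point of $\tM$ is a section $s \in \cM(\cL)$ together with a section $\gamma$ of $C$ which has no zero on $V(s)$.

\begin{lemma}\label{lem:source}
The map $\tM \to \cM(\cL;Y)$ sending $(j^1s,\lambda g)$ to $(s,g|_{V(s)})$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $D$ be a disc. We show that any map $D \to \cM(\cL;Y)$, lifted to $\tM$ over $\partial D$, can be lifted compatibly over $D$. The data are a family $(s_p)_{p \in D}$, a lift $g$ to $Y$ on $\cV = \set{(p,x)}{s_p(x) = 0}$, and a lift $\gamma \colon \partial D \times X \to C$ which is a positive multiple of $g$ on $\cV \cap (\partial D \times X)$. Extend the length of $\gamma$ from this intersection to a positive function $\lambda$ on $\cV$. Then $\lambda g$ and $\gamma$ glue to a lift on $K_0 = \cV \cup (\partial D \times X)$. The bundle of pairs $(D \times X,\cV) \to D$ is trivial, so $(D \times X,K_0)$ is homeomorphic to a CW pair. Lemma~\ref{lem:cone} provides the required extension.
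\end{proof}

\begin{lemma}\label{lem:target}
The map $\iota \colon \Lambda \to Z$ given by $[a,t,(b,y)] \mapsto ((1-t)a,\, tb,\, ty)$ is a homotopy equivalence over $X$. Hence $\Gamma(\Lambda) \simeq \Gamma(Z)$.
\end{lemma}
\begin{proof}
The space $Z$ is defined by the inequality $|v| + \min(|w|,|c|) > 0$. Shrink the longer of $w$ and $c$ to the length of the shorter, and then rescale all three coordinates by a common factor. This deformation retracts $Z$, over $X$, onto
\[
    \set{(v,w,c)}{|w| = |c|,\ |v| + |w| = 1} = \iota(\Lambda).
\]
That subspace is the join with Milnor's coarse topology. As usual, the identity from the quotient topology to the coarse one is a fibrewise homotopy equivalence. An inverse is given by applying to $t$ a self-map of $[0,1]$ which equals $0$ near $0$ and $1$ near $1$.
\end{proof}

The main theorem now takes the following form.

\begin{theorem}\label{thm:main}
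If \eqref{eqn:interpolation} holds and the fibres of $Y \to X$ are $(2n-2)$-connected, then $H_i(\Gamma(Z),\tM) = 0$ for $i < k$.
\end{theorem}

\section{Discriminants in a half-space}\label{sec:discriminants}

In this section $X$, $E$, $T$, $W$ and $k$ are as in Theorem~\ref{thm:B}.

\subsection{Recollections and conventions}
We use standard properties of semi-algebraic sets \cite[Chapters~2 and~9]{BCR98}. They are stable under images and closures, and neither operation raises the dimension. If a semi-algebraic map has fibres of dimension at most $e$, then the dimension of its source exceeds that of its target by at most $e$. A compact semi-algebraic set has a finite semi-algebraic triangulation in which finitely many given closed semi-algebraic subsets are subcomplexes.

We write $H^*_c$ for sheaf cohomology with compact supports of locally compact Hausdorff spaces, see \cite{Ive86}. It has the following properties.
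\begin{enumerate}[label=(\alph*)]
    \item\label{item:les} A closed subset $B \subset A$ gives a long exact sequence
    \[
        \cdots \lra H^{j-1}_c(B) \lra H^j_c(A-B) \lra H^j_c(A) \lra H^j_c(B) \lra \cdots.
    \]
    \item\label{item:dim} If $A$ is semi-algebraic, then $H^j_c(A) = 0$ for $j > \dim A$.
    \item\label{item:leray} If all fibres of a map $A \to A'$ have vanishing $H^*_c$, then $H^*_c(A) = 0$. A proper map whose fibres are non-empty simplices induces an isomorphism on $H^*_c$. Both facts follow from the Leray spectral sequence with compact supports.
    \item\label{item:duality} If $M$ is an oriented $h$-manifold with boundary, then $H_i(M,\partial M) \cong H^{h-i}_c(M)$. In particular, a closed half-space $\bR^{h-1} \times [0,\infty)$ has vanishing $H^*_c$.
\end{enumerate}

\subsection{Construction}
Let $e \notin W$ be a continuous semi-algebraic section of $E$, and consider the closed half-space
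\[
    W_+ = W + [0,\infty) \cdot e
\]
of dimension $h = \dim W + 1$. For $f \in W_+$ put $\Sing(f) = f^{-1}(T) \subset X$. The \emph{discriminant}
\[
    \Sigma = \set{f \in W_+}{\Sing(f) \neq \varnothing}
\]
is semi-algebraic, and it is closed because $X$ is compact. For $1 \leq p \leq k$, let $I_p$ be the set of tuples $(f,x_1,\dots,x_p)$ in which $f \in W_+$ and the $x_i$ are distinct points of $\Sing(f)$.

\begin{lemma}\label{lem:incidence}
The non-empty fibres of the evaluation map $I_p \to T^p$, $(f,x_1,\dots,x_p) \mapsto (f(x_i))_i$, are closed half-spaces of dimension $h - pr$. Hence $\dim I_p \leq h - 2p$.
\end{lemma}
\begin{proof}
A non-empty fibre is the set of $f \in W_+$ with prescribed values at $p$ given distinct points. Since $W$ is $k$-interpolating, for every $t \geq 0$ the solutions in $W + te$ form an affine space of dimension $\dim W - pr$. This proves the first claim, and gives $\dim I_p \leq p(r-2) + h - pr$.
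\end{proof}

Let $\nu \colon X \to \bR^\ell$ be given by all monomials of degree at most $2k$, so that any $2k$ distinct points have linearly independent images. For $0 \leq p \leq k-1$ define
\[
    R_p = \set{(f,z) \in W_+ \times \bR^\ell}{z \text{ is a convex combination of at most $p$ points of } \nu(\Sing(f))}.
\]
Thus $R_0 = \varnothing$. For $p \geq 1$, the set $R_p$ is the image of the map
\begin{equation}\label{eqn:resolution}
    \set{(f,x,t) \in W_+ \times X^p \times \Delta^{p-1}}{\text{all } x_i \in \Sing(f)} \lra W_+ \times \bR^\ell
\end{equation}
sending $(f,x,t)$ to $(f,\sum_i t_i\nu(x_i))$. The source is proper over $W_+$. So \eqref{eqn:resolution} is proper, and $R_p$ is closed, semi-algebraic and proper over $W_+$.

\subsection{Vanishing}

\begin{lemma}\label{lem:acyclic}
For $p \leq k-1$ we have $H^*_c(R_p) = 0$.
\end{lemma}
\begin{proof}
By induction and \ref{item:les}, it suffices to treat $R_p - R_{p-1}$. By the choice of $\nu$, its preimage under \eqref{eqn:resolution} is $I_p \times \mathring\Delta^{p-1}$, and the fibres over it are the orbits of the symmetric group $\fS_p$. Since \eqref{eqn:resolution} is proper, we obtain a homeomorphism
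\[
    R_p - R_{p-1} \cong (I_p \times \mathring\Delta^{p-1})/\fS_p.
\]
Evaluation maps this space to $(T^p \times \mathring\Delta^{p-1})/\fS_p$. By Lemma~\ref{lem:incidence}, each fibre is empty or a closed half-space. Now apply \ref{item:leray} and \ref{item:duality}.
\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $H^j_c(\Sigma) = 0$ for $j \geq h-k$.
\end{proposition}
\begin{proof}
Let $B_0 \subset \Sigma$ be the set of $f$ such that $\Sing(f)$ has at least $k$ points, and let $B$ be its closure. As $B_0$ is the image of $I_k$, we have $\dim B \leq h-2k$. Therefore $H^j_c(B) = 0$ for $j \geq h-k$, and it remains to prove the same for $\Sigma - B$. This is empty if $k = 1$, so let $k \geq 2$.

Write $R = R_{k-1}$ and let $\pi \colon R \to \Sigma$ be the projection. Over $\Sigma - B_0$ the fibres of $\pi$ are non-empty simplices of dimension at most $k-2$. In particular \ref{item:leray} gives
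\[
    H^j_c(\Sigma - B) \cong H^j_c(R - \pi^{-1}B),
\]
and $\pi^{-1}(B - B_0)$ has dimension at most $(h-2k) + (k-2)$. The same bound holds for $\pi^{-1}(B_0)$, since this set is the image of $I_k \times \Delta^{k-2}$ under the map which puts the weights on the first $k-1$ points. Hence $\dim \pi^{-1}B \leq h-k-2$. For $j \geq h-k$, both ends of the exact sequence
\[
    H^{j-1}_c(\pi^{-1}B) \lra H^j_c(R - \pi^{-1}B) \lra H^j_c(R)
\]
thus vanish, by \ref{item:dim} and Lemma~\ref{lem:acyclic}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a set $W'$ of sections, write $U(W') = W' \cap \Gamma(E-T)$. Then $U(W_+) = W_+ - \Sigma$ is an oriented $h$-manifold with boundary $U(W)$. Since $H^*_c(W_+) = 0$, properties \ref{item:duality} and \ref{item:les} and Proposition~\ref{prop:vanishing} give
\[
    H_i(U(W_+),U(W)) \cong H^{h-i}_c(W_+ - \Sigma) \cong H^{h-i-1}_c(\Sigma) = 0 \quad \text{for } i < k.
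\]
The same holds with $-e$ in place of $e$. The manifold $U(W + \bR e)$ is the union of these two halves along their common boundary, so the Mayer--Vietoris sequence shows that $H_i(U(W + \bR e),U(W)) = 0$ for $i < k$. The space $W + \bR e$ is again $k$-interpolating. By induction and the exact sequence of a triple, we conclude that
\begin{equation}\label{eqn:finite}
    H_i(U(W'),U(W)) = 0 \quad \text{for } i < k,
\end{equation}
for every finite-dimensional space $W' \supset W$ of continuous semi-algebraic sections.

Such sections are dense in $\Gamma(E)$, by the Stone--Weierstrass theorem: they include the fibrewise orthogonal projections of all polynomial maps $X \to \bR^b$. Now any relative homology class is carried by a map $\psi \colon (P,Q) \to (\Gamma(E-T),U(W))$ from a finite simplicial pair. Subdivide $P$ finely, and approximate $\psi$ at each vertex by a semi-algebraic section, keeping its values at the vertices of $Q$. Extend linearly over the simplices to get a map $\psi'$. As $\Gamma(E-T)$ is open in $\Gamma(E)$, for a close enough approximation the straight line from $\psi$ to $\psi'$ is a homotopy of maps of pairs. The image of $\psi'$ lies in some $U(W')$, so in degrees $i < k$ the class is zero by \eqref{eqn:finite}.
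\end{proof}

\section{From labels to discriminants}\label{sec:comparison}

We return to the setting of Section~\ref{sec:moduli}, under the hypotheses of Theorem~\ref{thm:main}.

\subsection{Conventions}
Embed projective space in the space of Hermitian matrices by sending a line to its orthogonal projector. This makes $X$ a compact semi-algebraic subset of some $\bR^a$. By \eqref{eqn:interpolation}, the bundle map $X \times H^0(X,\cL) \to J$, $(x,s) \mapsto j^1s(x)$, is onto, and we identify $J$ with the orthogonal complement of its kernel for some inner product on $H^0(X,\cL)$. The conditions $j^1s(x) = 0$ and $s(x) = 0$ are algebraic in $(x,s)$. Hence the bundle $J$, its sections $j^1s$, and its subbundle $\{v = 0\}$ are all semi-algebraic.

\subsection{Extending labels}
The connectivity of $Y$ is used only in the next lemma.

\begin{lemma}\label{lem:extension}
Let $K$ be a finite simplicial complex with a map to $X$, and let $A \subset K$ be a subcomplex. Every nowhere vanishing lift $A \to C$ extends to a lift $K \to C$ whose zero set $\Theta$ is a subcomplex of the barycentric subdivision of $K$ with $\dim \Theta \leq \dim K - 2n$.
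\end{lemma}
\begin{proof}
Write the given lift as $\lambda g$, and extend $\lambda$ to a positive function on $K$. As the fibres of $Y$ are $(2n-2)$-connected, $g$ extends cell by cell to the union $K_0$ of $A$ and the $(2n-1)$-skeleton of $K$.

Let $\tau \colon K \to [0,1]$ be linear on each simplex of the barycentric subdivision, equal to $1$ at the barycentres of simplices of $K_0$, and equal to $0$ at the other barycentres. Then $\tau^{-1}(1) = K_0$, and we put $\Theta = \tau^{-1}(0)$. A $j$-simplex of $\Theta$ is a chain $\sigma_0 < \dots < \sigma_j$ of simplices of $K$ not in $K_0$. Since $\dim \sigma_0 \geq 2n$, we get $j \leq \dim K - 2n$.

Each simplex of the subdivision is the join of a face in $K_0$ and a face in $\Theta$. Sliding along the join lines deformation retracts the polyhedron $K - \Theta$ onto its subpolyhedron $K_0$. Since $Y \to X$ is a fibration, $g$ therefore extends to a lift $K - \Theta \to Y$. The required extension is $(\tau\lambda) g$.
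\end{proof}

\subsection{Factoring a compact family}

\begin{proposition}\label{prop:factor}
Let $\phi \colon (P,Q) \to (\Gamma(Z),\tM)$ be a map from a finite simplicial pair. There are $E$, $T$ and $W$ satisfying the hypotheses of Theorem~\ref{thm:B} such that $\phi$ is homotopic, as a map of pairs, to a composite
\[
    (P,Q) \lra \big(\Gamma(E-T),\ W \cap \Gamma(E-T)\big) \lra (\Gamma(Z),\tM).
\]
\end{proposition}
\begin{proof}
Write $\phi = (f,\gamma)$, with lifts $f \colon P \times X \to J$ and $\gamma \colon P \times X \to C$. Realise $P$ as a polyhedron in some $\bR^m$, and regard $\bR^m$ as a subset of the sphere $S^m$ by stereographic projection. The set $\cV \subset P \times X$ on which the $\cL$-component of $f$ vanishes is compact, and $\gamma$ has no zero on it. Covering $\cV$ by finitely many small closed balls, we find a compact semi-algebraic set $A$ with
\[
    \cV \subset A \subset \{\gamma \neq 0\} \subset P \times X.
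\]
Triangulate $S^m \times X$ semi-algebraically so that $A$ and $P \times X$ are subcomplexes. By Lemma~\ref{lem:extension}, $\gamma|_A$ extends to a lift
\[
    \bar\gamma \colon S^m \times X \lra C
\]
whose zero set $\Theta$ is closed and semi-algebraic, with $\dim \Theta \leq m$.

By Lemma~\ref{lem:cone}, the lifts $\gamma$ and $\bar\gamma|_{P \times X}$ are homotopic relative to $A$. Keeping $f$ fixed, this gives a homotopy of maps of pairs $(P,Q) \to (\Gamma(Z),\tM)$, because $\cV \subset A$. It therefore suffices to factor $(f,\bar\gamma|_{P \times X})$.

Let $E = J \oplus \bR^m$, which has real rank $r = 2n+2+m$, and let
\[
    T = \set{(v,w,u) \in E_x,\ x \in X}{v = 0, \text{ and either } w = 0 \text{ or } (u,x) \in \Theta}.
\]
This closed semi-algebraic set is the union of a copy of $X \times \bR^m$ and of a vector bundle of real rank $2n$ over $\Theta \cap (\bR^m \times X)$. Hence $\dim T \leq 2n+m = r-2$. Let
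\[
    W = j^1H^0(X,\cL) \oplus G,
\]
where $G$ consists of the restrictions to $X$ of the polynomial maps $\bR^a \to \bR^m$ of degree less than $k$. The space $G$ contains the constant maps and is $k$-interpolating. By \eqref{eqn:interpolation}, $W$ is also $k$-interpolating.

By the definition of $T$, the formula $(v,w,u) \mapsto (v,w,\bar\gamma(u,x))$ defines a map $E - T \to Z$ over $X$. The induced map $\Gamma(E-T) \to \Gamma(Z)$ sends $W \cap \Gamma(E-T)$ into $\tM$, and it is the second map of the factorisation. The first map sends $p \in P \subset \bR^m$ to the section
\[
    x \longmapsto (f(p,x),\, p).
\]
This section avoids $T$, because $f$ has no zero and $\cV$ is disjoint from $\Theta$. It belongs to $W$ when $p \in Q$. The composite of the two maps is $(f,\bar\gamma|_{P \times X})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
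Every class in $H_i(\Gamma(Z),\tM)$ is carried by a map from a finite simplicial pair. By Proposition~\ref{prop:factor}, it comes from a group $H_i(\Gamma(E-T),W \cap \Gamma(E-T))$. This group is zero for $i < k$ by Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemmas~\ref{lem:source} and~\ref{lem:target} give maps
\[
    \cM(\cL;Y) \overset{\simeq}{\longleftarrow} \tM \hookrightarrow \Gamma(Z) \overset{\simeq}{\longleftarrow} \Gamma(\Lambda),
\]
which induce the desired ring homomorphism. By Theorem~\ref{thm:main} and the universal coefficient theorem, $H^i(\Gamma(Z),\tM) = 0$ for $i < k$. The homomorphism is therefore bijective in degrees up to $k-2 = \lfloor \frac{d-3}{2} \rfloor$.
\end{proof}

\section{Identification with the scanning map}\label{sec:scanning}

Suppose in addition that $Y \to X$ is well-sectioned, meaning that it has a section which is a closed fibrewise cofibration. We recall the scanning map of \cite[\S~2.3]{Aum26}.

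Write $S' = S(\Omega^1_X \otimes \cL)$ and let $D \subset \cL$ be the unit disc bundle. Identify
\[
    N = \set{(v,w) \in S(J)}{|v| \leq |w|}
\]
with $S' \times_X D$ by $(v,w) \mapsto (w/|w|,v/|w|)$. Collapsing $\partial D$ fibrewise gives a map $\mathrm{vec} \colon N \to S^\cL$ to the fibrewise one-point compactification of $\cL$. Choose a continuous function $\varepsilon > 0$ on $\cM(\cL)$, small enough that
\[
    \tub V(s) = \set{x \in X}{|s(x)| \leq \varepsilon(s)|\dd s(x)|}
\]
is a closed tubular neighbourhood of $V(s)$. Let $\Psi(s,x) \in S(J)$ be the normalisation of $(s(x)/\varepsilon(s),\dd s(x))$. It lies in $N$ exactly when $x \in \tub V(s)$. Let $\cM^{\mathrm{tub}}$ be the space of pairs $(s,g)$ with $s \in \cM(\cL)$ and $g$ a section of $Y$ over $\tub V(s)$. Since the tubes deformation retract onto the hypersurfaces, restriction is a weak equivalence $\cM^{\mathrm{tub}} \to \cM(\cL;Y)$.

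The target used in \cite{Aum26} is a fibrewise smash product over $S(J)$. Written out, it is
\[
    Z^{\mathrm{sc}} = S(J) \cup_N \big(N \times_X (S^\cL \wedge_X Y)\big),
\]
glued along the base section. The \emph{scanning map} $\cM^{\mathrm{tub}} \to \Gamma(Z^{\mathrm{sc}})$ sends $(s,g)$ to the section whose value at $x$ is $\big(\Psi(s,x),\ \mathrm{vec}(\Psi(s,x)) \wedge g(x)\big)$ if $x \in \tub V(s)$, and $\Psi(s,x) \in S(J)$ otherwise.

\begin{theorem}\label{thm:scanning}
Under the hypotheses of Theorem~\ref{thm:A}, and with $Y$ well-sectioned, the scanning map is bijective on homology in degrees $* \leq \frac{d-3}{2}$ and surjective in degrees $* \leq \frac{d-1}{2}$.
\end{theorem}
\begin{proof}
As in \cite[\S~5]{Aum26}, we pass through the quotient $Z'$ of $S(J) \times_X Y$ in which the $Y$-coordinate is forgotten outside the interior of $N$. The scanning map is the composite of
\[
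    \sigma \colon \cM^{\mathrm{tub}} \lra \Gamma(Z'), \qquad (s,g) \longmapsto (\Psi(s,-),g),
\]
and the map induced by $\beta \colon Z' \to Z^{\mathrm{sc}}$, where $\beta(\xi,y) = (\xi,\mathrm{vec}(\xi) \wedge y)$ for $\xi \in N$ and $\beta(\xi) = \xi$ elsewhere.

We first check that $\beta$ is a homotopy equivalence over $X$. Let $F$ be the quotient of $D \times_X Y$ in which the $Y$-coordinate is forgotten over $\partial D$. The section of $Y$ gives a fibrewise cofibration $D \to F$, and $Z' = S(J) \cup_N (S' \times_X F)$. In these terms $\beta$ is induced by a map $F \to D \times_X (S^\cL \wedge_X Y)$ under $D$, whose second coordinate collapses $D \subset F$ fibrewise. This map is a homotopy equivalence over $X$, because $D$ is fibrewise contractible. By the gluing lemma, so is $\beta$.

Next, use the coordinates $a = v/|v|$, $b = w/|w|$ and $t = |w|/(|v|+|w|)$ on $S(J)$. They present $Z'$ as the quotient of $\Lambda$ in which $y$ is forgotten for $t \leq \frac12$. Replacing $t$ by $\max(0,2t-1)$ defines a map $\mu \colon Z' \to \Lambda$. Linear interpolation in $t$ shows that $\mu$ is homotopy inverse, over $X$, to the quotient map.

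By Lemma~\ref{lem:target}, it now suffices to prove the theorem for $\iota\mu\sigma \colon \cM^{\mathrm{tub}} \to \Gamma(Z)$. This map has the form $(s,g) \mapsto (v',w',\lambda g)$, where $v'$ is a positive multiple of $s$ away from $V(s)$, while on $V(s)$ we have $v' = 0$, $\lambda = 1$, and $w'$ is a positive multiple of $\dd s$. The straight line from $(v',w')$ to $(s,\dd s)$ therefore gives a homotopy in $\Gamma(Z)$, ending at
\[
    \cM^{\mathrm{tub}} \lra \tM \subset \Gamma(Z), \qquad (s,g) \longmapsto (j^1s,\lambda g).
\]
This map to $\tM$ commutes with the restriction maps to $\cM(\cL;Y)$, so it is a weak equivalence by Lemma~\ref{lem:source}. By Theorem~\ref{thm:main}, the inclusion $\tM \subset \Gamma(Z)$ is bijective on homology in degrees up to $k-2$ and surjective in degree $k-1 = \lfloor \frac{d-1}{2} \rfloor$.
\end{proof}

\end{document}
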